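# Growth and multiplicity of finite length D-modules in characteristic p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzman, Lyubeznik and Zhang found a non-holonomic extension of the D-module $K[x]$ by itself, and a holonomic D-module whose multiplicity does not exist. In any number $n$ of variables, we determine all growth rates of extensions of holonomic modules, up to constant factors. Each possible rate is attained by a self-extension of the polynomial ring and also by a simple module. In particular, both kinds of module can have any real dimension in $[n,2n]$. For $n=1$ we show that the upper multiplicity of a holonomic module can be any real number at least $7$, but that a multiplicity which exists as a limit is always an integer.

## 1. Introduction

Let $K$ be any field of characteristic $p>0$, let $R=K[x_1,\dots,x_n]$ with $n\ge1$, and let $D$ be the ring of $K$-linear differential operators on $R$. It has basis $x^b\partial^{[a]}$, with $a,b\in\mathbb N^n$, where $\partial^{[a]}x^v=\binom va x^{v-a}$. The Bernstein filtration $F_i$ is spanned by the basis elements with $|a|+|b|\le i$.

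If a left $D$-module $M$ is generated by a finite-dimensional subspace $U$, put
$$d_M(i)=\dim_K F_iU .$$
Write $f\asymp g$ if $f(i)/g(i)$ lies between two positive constants for all large $i$. The $\asymp$-class of $d_M$ does not depend on $U$ (see §2). The *dimension* of $M$ is $\limsup \log d_M(i)/\log i$, and $M$ is *holonomic* if $d_M(i)=O(i^n)$. For $n=1$, the *lower* and *upper multiplicities*
$$\underline\mu(M)=\liminf_{i\to\infty} d_M(i)/i,\qquad \overline\mu(M)=\limsup_{i\to\infty} d_M(i)/i$$
are also independent of $U$.

### Previous results

Bavula [Ba] proved the following:

- Holonomic modules have finite length.
- Every real number in $[n,2n]$ is the dimension of a cyclic module. This result does not assert finite length.
- Simple *finitely presented* modules are holonomic.
- The multiplicity of a *finitely presented* holonomic module exists and is an integer.

Lyubeznik [Ly, §4] asked whether holonomic modules are closed under extensions, whether their multiplicity exists, and whether their upper multiplicity is an integer.

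Katzman, Lyubeznik and Zhang [KLZ] gave two counterexamples with $n=1$. The first is an extension $0\to R\to M\to R\to0$ with $d_M(p^e)\ge c\,e\,p^e$ for some $c>0$. Its growth is exactly $i\log i$ (Remark 3), so it still has the minimal dimension $1$. The second is holonomic, and their formula for its Hilbert function gives $\underline\mu=3-1/p$ and $\overline\mu=3-1/(p^2-p+1)$.

Zhang [Zh] recently adapted their construction to find an endomorphism of $D$ that does not preserve holonomicity. I know of no stronger results on the growth of extensions or on the possible multiplicities.

### New results

Call a function $g$ *admissible* if $g(i)/i^{2n}\to0$ and, for all large $i$,
$$g(i)\ge i^n,\qquad g\text{ is nondecreasing},\qquad g(i)/i^{2n}\text{ is nonincreasing}.$$

**Theorem A.** *Let $n\ge1$. For a positive function $f$ on the positive integers, the following are equivalent.*

1. *$f\asymp g$ for an admissible $g$.*
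2. *$f\asymp d_M$ for a non-split extension $0\to R\to M\to R\to 0$.*
3. *$f\asymp d_M$ for a nonzero extension $M$ of two holonomic modules.*
4. *$f\asymp d_M$ for a simple module $M$.*
5. *$f\asymp d_M$ for a nonzero module $M$ of finite length.*

*The only other growth rate of a nonzero finitely generated module is $i^{2n}$.*

For example, self-extensions of $R$ and simple modules can have growth $i^n\log\log i$, or $i^\delta$ for any real $\delta\in[n,2n)$, or $i^{2n}/\log i$. So an extension of two holonomic modules can have the same dimension as $D$, although never the same growth.

The other two theorems concern one variable, the setting of the examples in [KLZ].

**Theorem B.** *Let $n=1$. For every real $\lambda\ge7$ there is a holonomic self-extension $M$ of $R$ with $\underline\mu(M)=2$ and $\overline\mu(M)=\lambda$.*

Thus the upper multiplicity can be transcendental, and the oscillation is unbounded among modules of length two. In contrast, integrality holds whenever the limit exists.

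**Theorem C.** *Let $n=1$. If $M$ is holonomic and $\lim d_M(i)/i$ exists, then this limit is an integer. More precisely, for each real $\alpha\notin\mathbb Z$ there is $\delta>0$ such that no finitely generated module satisfies $\alpha-\delta<\underline\mu\le\overline\mu<\alpha+\delta$.*

So a single non-integer limit point of $d_M(i)/i$, such as the value $3-1/p$ in [KLZ], forces the multiplicity not to exist. I do not know whether Theorem C extends to $n\ge2$.

**Sources of the methods.** Section 2 is a filtered form of Frobenius descent (see [ABL, §2]). The modules $M_\sigma$ are a power series version of Bøgvad's construction, which is used in [KLZ]. The ranks $r_e$ are familiar from the Cartier operators in Christol's theorem, and the arcs of §3 imitate products of entangled pairs in tensor networks. Section 5 uses the reverse lexicographic idea of Bayer and Stillman, and the standard notion of the influence of a coordinate on a monotone function.

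## 2. Filtered Frobenius descent

From now on, intervals are sets of integers unless they contain a real parameter, and digits are in base $p$. We use Lucas' theorem on binomial coefficients throughout.

Let $q=p^e$, and let $V$ be the span of the $x^c$ with $c\in[0,q)^n$. Identify $V\otimes R$ with $R$ by $x^c\otimes x^v\mapsto x^{c+qv}$. Put
$$A_e=\operatorname{End}_K(V)\otimes1,\qquad \theta_e(P)=1\otimes P\quad(P\in D).$$
Write $\mathbf 1=(1,\dots,1)$. By Lucas' theorem, the matrix units of $A_e$ are
$$E_{bc}=x^b\,\partial^{[(q-1)\mathbf 1]}\,x^{(q-1)\mathbf 1-c}\in F_{3nq},$$
and $\theta_e(x^b\partial^{[a]})=x^{qb}\partial^{[qa]}$. Thus $A_e\cong \operatorname{Mat}_{q^n}(K)$ and $\theta_e(D)\cong D$ are commuting subalgebras of $D$. Also $A_{e+1}=\theta_e(A_1)A_e$.

For $a',b'\in[0,q)^n$ we have
$$\partial^{[a']}\in A_e,\qquad \partial^{[a'+qa'']}=\partial^{[a']}\theta_e(\partial^{[a'']}),\qquad x^{b'}\in\sum_{\epsilon\in\{0,1\}^n}A_e\theta_e(x^\epsilon).$$
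Consequently, with $F_i=0$ for $i<0$,
$$F_{q(j-n)}\subseteq A_e\,\theta_e(F_j)\subseteq F_{q(j+3n)}\qquad(j\ge0).$$

Let $M=DU\ne0$ with $U$ finite-dimensional. Through $\theta_e$, the space $E_{00}M$ is a $D$-module generated by $U_e=\sum_cE_{0c}U$. Its Hilbert function is $d_e(j)=\dim\theta_e(F_j)U_e$. Since
$$A_e\theta_e(F_j)U=\bigoplus_bE_{b0}\,\theta_e(F_j)U_e,$$
we obtain
$$d_M(q(j-n))\le q^n d_e(j)\le d_M(q(j+3n)).\tag{1}$$

**Lemma 1.** *Put $a_e=\dim A_eU=p^{ne}\dim U_e$. Then*
$$p^{ne}\le a_e\le a_{e+1}\le p^{2n}a_e,\qquad d_M(i)\asymp a_{\lfloor\log_p i\rfloor}.$$

*Proof.* The inequalities follow from $A_eU\ne0$, from $A_e\subseteq A_{e+1}=\theta_e(A_1)A_e$, and from $\dim A_1=p^{2n}$. Taking $j=n+1$ and $j=0$ in (1) gives
$$d_M(p^e)\le(\dim F_{n+1})\,a_e,\qquad a_e\le d_M(3np^e).$$
The last assertion follows, because $d_M$ is nondecreasing and $a_{e+1}/a_e$ is bounded. ∎

In particular $d_M(2i)\asymp d_M(i)$. Two generating subspaces satisfy $U'\subseteq F_kU$ and $U\subseteq F_kU'$ for some $k$. Hence the $\asymp$-class of $d_M$ is independent of $U$, as are the upper and lower limits of $d_M(i)/i^r$ for any $r$.

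The ring $D$ acts termwise on $K[[x]]=K[[x_1,\dots,x_n]]$. For $v=\sum v_Nx^N$ we have $E_{0c}v=\sum_N v_{c+qN}x^{qN}$. So, for $U=Kv$, the dimension of $U_e$ is
$$r_e(v):=\operatorname{rank}\,(v_{c+qN})_{c\in[0,q)^n,\;N\in\mathbb N^n}.$$

**Lemma 2.** *Let $\sigma\in K[[x]]\setminus R$. Suppose that, for each $e$, all but finitely many exponents of $\sigma$ lie in $p^e\mathbb N^n$. Then $M_\sigma=R+R\sigma$ is a non-split self-extension of $R$, and it is free over $R$ on $1,\sigma$. Moreover $d_{M_\sigma}(i)\asymp p^{ne}r_e(\sigma)$, where $e=\lfloor\log_pi\rfloor$.*

*Proof.* The hypothesis gives $\partial^{[a]}\sigma\in R$ for $a\neq0$. By the Leibniz rule, $M_\sigma$ is a $D$-module and $f\mapsto f\sigma$ is a $D$-linear surjection $R\to M_\sigma/R$. This map is nonzero and $R$ is simple, so it is an isomorphism.

A splitting would give $f\in R$ such that $\sigma-f$ is killed by every $\partial^{[a]}$ with $a\ne0$. Then $\sigma-f$ would be constant, contrary to $\sigma\notin R$.

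Finally, $U=K+K\sigma$ satisfies $r_e(\sigma)\le\dim U_e\le r_e(\sigma)+1$. Apply Lemma 1. ∎

**Remark 3.** The first module of [KLZ] is $M_\sigma$ for $\sigma=\sum_k x^{p^k+p^{2k}}$. Outside row $0$ and column $0$, and for $e\ge2$, the matrix has one nonzero entry for each $k$ with $k<e\le2k$. These entries lie in distinct rows and columns. So $r_e(\sigma)=e/2+O(1)$, and the growth is $i\log i$.

## 3. Proof of Theorem A

The implications (2)⇒(3) and (4)⇒(5) are immediate. The implication (3)⇒(5) holds because holonomic modules have finite length ([Ba, Theorem 9.6], [Ly, Theorem 3.5]). We prove that (5) implies (1), and that (1) implies (2) and (4).

### Necessity

Let $M\ne0$ be finitely generated. Put $g(p^e)=a_e$, and interpolate $\log g$ linearly as a function of $\log i$. By Lemma 1, $g\asymp d_M$, $g(i)\ge i^n$, and all slopes lie between $0$ and $2n$. Hence either $g$ is admissible, or $g\asymp i^{2n}$, as happens for $M=D$.

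Suppose that $M$ has finite length $m$, and fix $q=p^e$. Since $1=\sum_bE_{b0}E_{00}E_{0b}$, the idempotent $E_{00}$ acts nontrivially on every composition factor. So $M$ is generated by a subspace $U\subseteq E_{00}M$ of dimension at most $m$. Then $U_e=U$, and inequality (1) gives
$$d_M(qj)\le m\,q^n\binom{j+3n}{2n}.$$
Thus $\limsup d_M(i)/i^{2n}\le mq^{-n}$. The left side is independent of $U$ and $q$, so it is zero. Hence $g$ is admissible.

### Encoding the growth by arcs

Let $g$ be admissible. Fix a large $e_0$, and put
$$c_0(e)=\tfrac1n\log_pg(p^e)-e\quad(e\ge e_0),\qquad c_0(e)=c_0(e_0)\quad(e<e_0).$$
Admissibility gives $c_0\ge0$, $|c_0(e+1)-c_0(e)|\le1$ and $e-c_0(e)\to\infty$. Therefore the function
$$\psi(e)=\max\{0,\lfloor(e-c_0(e))/2\rfloor\}$$
has increments in $\{0,1\}$, tends to infinity, and satisfies $0\le\psi(e)\le e/2$.

Let $z_1<z_2<\cdots$ list the $k\ge0$ with $\psi(k+1)>\psi(k)$, and let $y_1<y_2<\cdots$ list the other $k\ge0$. Since $\psi(e)\le e/2$, both lists are infinite and $y_j<z_j$. Call the intervals $[y_j,z_j]$ *arcs*. An arc *crosses* $e$ if $y_j<e\le z_j$. The number of arcs crossing $e$ is $e-2\psi(e)=c_0(e)+O(1)$.

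Now delete an infinite family of pairwise disjoint arcs, keeping infinitely many arcs, and renumber. This changes each crossing number by at most one. The remaining arcs have distinct endpoints, and infinitely many positions are not endpoints. The number $c(e)$ of arcs crossing $e$ satisfies
$$p^{ne}p^{nc(e)}\asymp g(p^e).\tag{2}$$

A *labelling* is a finitely supported sequence $\gamma=(\gamma_j)$ in $[0,p)^n$. Let $X^\gamma$ be the monomial with exponent $\sum_j(p^{y_j}+p^{z_j})\gamma_j$. Thus $\gamma_j$ is written in both digit positions $y_j$ and $z_j$. Call $\gamma$ *clustered* if the arcs in its support intersect pairwise. Define
$$u=\sum_{\gamma}X^\gamma,\qquad \sigma=\sum_{\gamma\text{ clustered}}X^\gamma .$$

We claim that
$$r_e(u)=p^{nc(e)},\qquad p^{nc(e)}\le r_e(\sigma)\le2p^{nc(e)}.\tag{3}$$
Split a labelling as $(\gamma^-,\gamma^0,\gamma^+)$, according as the arc has $z_j<e$, crosses $e$, or has $y_j\ge e$. The row of $X^\gamma$ records exactly $(\gamma^-,\gamma^0)$, and its column records exactly $(\gamma^0,\gamma^+)$. Apart from zero rows and columns, both matrices are therefore block diagonal, with one block for each of the $p^{nc(e)}$ values of $\gamma^0$.

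For $u$, every entry of every block is $1$. For $\sigma$, the entry with $\gamma^-=\gamma^+=0$ is $1$, because crossing arcs intersect pairwise. The entries with $\gamma^-\ne0$ and $\gamma^+\ne0$ vanish. So each block for $\sigma$ has rank $1$ or $2$. This proves the claim.

### The self-extension

Only finitely many arcs begin before a given $e$, and each meets only finitely many other arcs. So $\sigma$ satisfies the hypothesis of Lemma 2. By that lemma and estimates (2) and (3), $d_{M_\sigma}\asymp g$.

### The simple module

Put
$$\phi_j=\sum_{c\in[0,p)^n}x^{(p^{y_j}+p^{z_j})c},\qquad u_t=\prod_{j>t}\phi_j,\qquad S=\bigcup_{t\ge0}Ru_t.$$
The union is increasing, and $u_0=u$. For fixed $P\in D$ and all large $t$, we have $P(fu_t)=P(f)u_t$ for every $f\in R$. Hence $S$ is a $D$-module.

Take $0\ne fu_t\in S$. Choose a position $k$ that is not an endpoint and has $p^k>\deg f$. Let $t'\ge t$ be any index with $y_{t'+1}>k$. Write $fu_t=f'u_{t'}$, where $f'=f\phi_{t+1}\cdots\phi_{t'}$, and put
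$$I=[0,k]\cup\{y_j,z_j:j\le t'\}.$$
The exponents of $u_{t'}$ have zero digits in the positions of $I$. The exponents of $f'$ have zero digits outside $I$, because any carry caused by $f$ stops at position $k$.

Choose a monomial $x^N$ of $f'$. Consider the operator that sends $x^v$ to $x^{v-N}$ if $v$ and $N$ have the same digits in the positions of $I$, and to $0$ otherwise. It lies in $A_e$ for $e>\max I$, and it sends $f'u_{t'}$ to a nonzero scalar multiple of $u_{t'}$.

So every nonzero submodule of $S$ contains $u_{t'}$ for all large $t'$. Thus $S$ is simple and $S=Du$. Lemma 1 and estimates (2) and (3) give $d_S\asymp g$. ∎

## 4. Proof of Theorem B

From now on $n=1$. Write
$$\lambda=m+2+\tfrac12(k+\eta),\qquad m\in\mathbb Z,\quad m\ge4,\quad k\in\{2,3\},\quad 0\le\eta\le1 .$$
We construct polynomials $g_1,g_2,\dots$ in stages. At stage $s$, choose powers of $p$
$$t_1<\dots<t_m<T<P<B_1<\dots<B_m$$
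such that
$$t_1>s\deg g_{s-1},\qquad T>st_m,\qquad P>sT,\qquad B_1>(s+3)P,$$
where $\deg g_0$ means $1$. Choose a multiple $N$ of $T$ with $0\le N\le P$ and $|N/P-\eta|\le1/s$. Put $N_1=\dots=N_k=P$, $N_{k+1}=N$, and $N_j=0$ for $j>k+1$. Define
$$g_s=\sum_{j=1}^mx^{t_j+N_j+B_j},\qquad\sigma=\sum_{s\ge1}g_s .$$
Lemma 2 applies. Let $M=M_\sigma$ and $U=K+K\sigma$.

Let $F_i^+$ be the space of operators in $F_i$ that kill $1$, and let $R_{\le i}$ be the space of polynomials of degree at most $i$. Then
$$F_iU=R_{\le i}\,\sigma\oplus(R_{\le i}+F_i^+\sigma).$$
Fix a stage $s$, let $t_1'$ be the value of $t_1$ at stage $s+1$, and suppose $t_1\le i<t_1'$. Then $F_i^+$ kills the later stages and maps the earlier stages into $R_{\le i+i/s}$. Hence, uniformly as $s\to\infty$,
$$d_M(i)=i+v(i)+o(i),\qquad v(i):=\dim(R_{\le i}+F_i^+g_s).$$
We have $i+1\le v(i)\le i+1+\deg g_s$. Taking $i=t_1'-1$ shows that $\underline\mu(M)=2$.

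For $0<a<T$, the derivative $\partial^{[a]}g_s$ vanishes unless $a=t_j$ for some $j$, in which case it is $x^{N_j+B_j}$. Therefore
$$v(i)\le(m+1)(i+1)\qquad(i<T).\tag{4}$$
It also follows that, for every $i$,
$$w(i-t_m)\le v(i)\le w(i+t_m),\qquad w(i):=\dim\Big(R_{\le i}+\sum_jF_ix^{N_j+B_j}\Big).\tag{5}$$
For $i\ge T$ the shift $t_m$ is $o(i)$, so it remains to estimate $w$.

The space $F_ix^N$ is spanned by monomials. Its dimension is $i+1+\vartheta_N(i)$, where $\vartheta_N(i)$ counts its monomials of degree less than $N$. We have $\vartheta_N(i)\le\min(i,N)$, and $\vartheta_N(i)=N$ for $i\ge2N$. Since $P$ is a power of $p$,
$$\vartheta_P(i)=\min\{\max(i-P+1,0),\,P\}.$$
We deduce that
$$k\vartheta_P(i)+\vartheta_N(i)\le\tfrac12(k+N/P)\,i+k.\tag{6}$$
Indeed, for $i\le P$ the left side is at most $k+i$, and $k\ge2$. For $P\le i\le2P$ it is at most $k(i-P)+N+k$, and this linear bound can be checked at the two endpoints. For $i\ge2P$ it equals $kP+N$.

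If $i<B_1$, then $F_i$ commutes with every $x^{B_j}$. So
$$w(i)\le(m+1)(i+1)+k\vartheta_P(i)+\vartheta_N(i).\tag{7}$$
Equality holds at $i=2P$, where the summands defining $w$ involve disjoint sets of monomials. Hence $w(2P)/(2P)\to m+1+\frac12(k+\eta)=\lambda-1$.

If $i\ge B_1$, the Leibniz rule gives $F_ix^{N_j+B_j}\subseteq R_{\le i+P}+x^{B_j}R_{\le i+P}$. So
$$w(i)\le(m+1)(i+P+1)=(m+1+o(1))\,i.\tag{8}$$

By (4)–(8), $v(i)\le(\lambda-1+o(1))i$ throughout stage $s$, with asymptotic equality at $i=2P+t_m$. Thus $\overline\mu(M)=\lambda$, and $M$ is holonomic. ∎

## 5. Proof of Theorem C

Frobenius descent and a limiting argument will improve the error in $d_M(i)=\alpha i+o(i)$ to $O(1)$. A bounded error forces the associated graded module to have a periodic shape on long intervals (Lemma 4). The matrix algebras $A_e$ then force its average dimension to be an integer (Lemma 5).

### 5.1. Bars

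Write $a\preceq a'$ if each digit of $a$ is at most the corresponding digit of $a'$. A *bar system* is a tuple $\ell=(\ell_1,\dots,\ell_s)$ of functions $\mathbb N\to\mathbb N\cup\{\infty\}$ that are nonincreasing for $\preceq$. Its *bars* are the intervals $[a,a+\ell_\nu(a))$, one for each pair $(a,\nu)$. Let $h(i)$ be the number of bars containing $i$. For a function $f$ and a finite interval $I$, write $f(I)=\sum_{i\in I}f(i)$.

Let $M=DU$, with $U$ spanned by $s$ elements. Put $M_i=F_iU$, $G_i=M_i/M_{i-1}$ and $G=\bigoplus G_i$. The ring $\operatorname{gr}D$ is commutative, with basis $x^b\xi^{[a]}$ and
$$\xi^{[a]}\xi^{[a']}=\tbinom{a+a'}a\xi^{[a+a']}.$$
Write $G=(\operatorname{gr}D)^s/\mathcal K$, and let $\mathbf e_\nu$ be the standard basis of $(\operatorname{gr}D)^s$.

The *leading term* of a nonzero homogeneous element is its monomial $x^b\xi^{[a]}\mathbf e_\nu$ with $(a,\nu)$ lexicographically largest. This monomial has the smallest $b$, so the element is divisible by $x^b$. Let $\ell_\nu(a)$ be the least $b$ for which $x^b\xi^{[a]}\mathbf e_\nu$ is a leading term of $\mathcal K$, or $\infty$ if there is none. If $a\preceq a'$, multiplication by $\xi^{[a'-a]}$ shows that $\ell_\nu(a')\le\ell_\nu(a)$. So $\ell$ is a bar system.

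By the divisibility just noted, we can choose homogeneous elements $g_{a,\nu}$ such that
$$g_{a,\nu}\text{ has leading term }\xi^{[a]}\mathbf e_\nu,\qquad x^{\ell_\nu(a)}g_{a,\nu}\in\mathcal K\ \text{ if }\ell_\nu(a)<\infty.\tag{9}$$
For any such choice, reduction of leading terms shows that the $g_{a,\nu}$ form a $K[x]$-basis of $(\operatorname{gr}D)^s$, and that the elements $x^{\ell_\nu(a)}g_{a,\nu}$ generate $\mathcal K$ over $K[x]$. Hence the classes of
$$x^bg_{a,\nu},\qquad0\le b<\ell_\nu(a),$$
form a basis of $G$. In particular $h(i)=\dim G_i$.

Let $q$ be a power of $p$ and $L\ge1$ an integer. In any bar system, call a finite interval $J$ with $|J|\ge q$ *$(q,L)$-regular* if:

- on $J$, every $\ell_\nu$ is $q$-periodic and at most $L$;
- every bar meeting $J$ has length at most $L$ or contains $J$.

The *weight* of $J$ is the sum of $\sum_\nu\ell_\nu(a)$ over $q$ consecutive values $a\in J$.

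### 5.2. Bounded error forces periodicity

**Lemma 4.** *Suppose a bar system satisfies $\big|h(I)-\alpha|I|\big|\le C$ for all finite intervals $I$. Then, for some $q$ and $L$, it has arbitrarily long $(q,L)$-regular intervals.*

*Proof.* The function $h$ is bounded by an integer $H$.

*Step 1. For some $L$, there are arbitrarily long intervals on which every $\ell_\nu$ is at most $L$.*

Put
$$\ell^k_\nu(a)=\min\{\ell_\nu(a'):a'\equiv a \bmod p^k\}.$$
This is finite, since at most $H$ bars are infinite. Let $\beta_k$ be the mean of the periodic function $\sum_\nu\ell_\nu^k$. Since $\ell^k_\nu\le\ell_\nu^{k+1}\le\ell_\nu$, we have $\beta_k\le\beta_{k+1}\le\alpha$. Fix $j$ such that $\beta_k-\beta_j\le1/(4H+4)$ for all $k\ge j$. Let $L_0$ be the maximum value of the $\ell_\nu^j$.

Given $k\ge j$, choose $E\ge k$ so that all minima defining the $\ell_\nu^k$ are attained below $p^E$. By monotonicity, $\ell_\nu=\ell_\nu^k$ on $J_k=[p^E-p^k,p^E)$. On $J_k$, write $h=h_1+h_2+h_3$, where:

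- $h_1$ counts the bars that start before $J_k$;
- $h_2$ counts the initial parts $[a,a+\ell_\nu^j(a))$ with $a\in J_k$;
- $h_3$ counts the remaining parts $[a+\ell_\nu^j(a),a+\ell_\nu(a))$ with $a\in J_k$.

The function $h_1$ is nonincreasing, with values in $[0,H]$. So it is constant on an interval $J'\subseteq J_k$ with $|J'|\ge p^k/(H+1)$. By periodicity, $h_2(I)=\beta_j|I|+O(1)$ for $I\subseteq J_k$, uniformly in $k$. Hence, for some number $\gamma$,
$$\big|h_3(I)-\gamma|I|\big|\le C_1\qquad(I\subseteq J'),$$
with $C_1$ independent of $k$.

Also $h_3(J')\le(\beta_k-\beta_j)p^k\le|J'|/4$. Thus $\gamma\le1/2$ for large $k$, and any interval in $J'$ on which $h_3\ge1$ has length at most $2C_1$.

Fix an integer $L>L_0+2C_1$. If $a,a+L\in J'$ and $\ell_\nu(a)>L$, then $h_3\ge1$ on $[a+L_0,a+L]$, which is too long. So every $\ell_\nu$ is at most $L$ on $J'$, except possibly at its last $L$ points. This proves Step 1.

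*Step 2. High digits have little influence.*

At most $H$ bars of length greater than $L$ meet an interval from Step 1, since they all contain its first point. Cut the interval where those bars end. For every $e$, we then find a block $J=[up^e,(u+1)p^e)$ on which every $\ell_\nu\le L$, and such that each bar meeting $J$ has length at most $L$ or contains $J$.

Put $w=\sum_\nu\ell_\nu$, and let $\rho$ be the number of bars of length greater than $L$ containing $J$. For intervals $I\subseteq J$ we have $h(I)=\rho|I|+w(I)+O(sL^2)$. If $\bar w$ is the mean of $w$ on $J$, it follows that
$$\big|w(I)-\bar w|I|\big|\le C_2\qquad(I\subseteq J),$$
with $C_2$ independent of $e$.

Translate $J$ to $[0,p^e)$, which preserves $\preceq$. Let $a=\sum_{k<e}a_kp^k$ be a uniformly random point. Summation by parts gives
$$-\sum_{k<e}p^k\operatorname{Cov}(w(a),a_k)=-\operatorname{Cov}(w(a),a)=p^{-e}\sum_{t<p^e}\sum_{b\le t}(w(b)-\bar w)\le C_2 .$$
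Obtain $a'$ from $a$ by independently resampling digit $k$, and put $\iota_k=\Pr[\ell(a)\ne\ell(a')]$. Every $\ell_\nu$ is integer-valued and nonincreasing in that digit. Therefore
$$-2\operatorname{Cov}(w(a),a_k)=\mathbb E\big[(w(a')-w(a))(a_k-a_k')\big]\ge\iota_k .$$
Hence $\sum_{k<e}p^k\iota_k\le2C_2$.

*Step 3. Periodicity.*

Divide $J$ into consecutive blocks of length $p^k$. The *pattern* of a block is its sequence of values of $\ell$. Let $\epsilon_k$ be the probability that two independent random blocks have different patterns. Resample the digits $k,\dots,e-1$ one at a time, and take a union bound over the $p^k$ positions in a block. This gives
$$\epsilon_k\le p^k\sum_{k\le k'<e}\iota_{k'},\qquad\text{so}\qquad\sum_{k<e}\epsilon_k\le4C_2 .$$
Call $k<e$ *bad* if $\epsilon_k\ge1/(2p)$. There are at most $8pC_2$ bad values.

Let $\pi_k$ be a most frequent pattern of length $p^k$. Its frequency is at least $1-\epsilon_k$, since $1-\epsilon_k$ is the sum of the squares of the frequencies. If $k$ is not bad, more than half of the blocks of length $p^{k+1}$ consist of $p$ copies of $\pi_k$. So $\pi_{k+1}$ consists of $p$ copies of $\pi_k$.

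Let $e\to\infty$ along a subsequence on which the sets of bad values converge pointwise. The limit set is finite, say contained in $[0,k_0)$. For any $k\ge k_0$ and all large $e$ in the subsequence, no value in $[k_0,k)$ is bad. A block with pattern $\pi_k$ is then $(p^{k_0},L)$-regular and has length $p^k$. ∎

### 5.3. Periodicity forces divisibility

**Lemma 5.** *For all $q$ and $L$ there is $\Phi(q,L)$ with the following property. In the bar system of a $D$-module, every $(q,L)$-regular interval of length at least $\Phi(q,L)$ has weight divisible by $q$.*

*Proof.* Choose a power $Q$ of $p$ with $Q\ge8q+2L$. Put $Y=6QL$ and $\Phi=5Y$. A regular interval $J$ of length at least $\Phi$ contains $[i-2Y,i+2Y]$ for some multiple $i$ of $Q$.

Let $A=A_{\log_pq}$ and $A'=A_{\log_pQ}$. Then $A\subseteq A'$, $A\subseteq F_{3q}$ and $A'\subseteq F_{3Q}$. We construct an $A$-module whose dimension is the weight of $J$.

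*Removing the long bars.* For $t\in J$, let $T_t\subseteq G_t$ be spanned by the basis elements belonging to bars of length at most $L$. Then $x^LT_t=0$. The other bars meeting $J$ contain $J$. So, for $t,t'\in J$ with $t'-t\ge L$,
$$T_t=\ker\big(x^{t'-t}:G_t\to G_{t'}\big),\qquad G_{t'}=T_{t'}+x^{t'-t}G_t.\tag{10}$$
Define
$$Z=\{v\in M:\ x^Yv\in A'M_{i+Y-5Q}\},\qquad Z_t=Z\cap M_t .$$
Since $x^Y$ commutes with $A'$, the space $Z$ is an $A'$-module. We claim that, as subspaces of $G_t$,
$$Z_t/Z_{t-1}=T_t\qquad(|t-i|\le Q).\tag{11}$$

If $v\in Z_t$, then $x^Yv\in M_{i+Y-2Q}\subseteq M_{t+Y-1}$. By (10), the class of $v$ lies in $T_t$.

Conversely, let $v\in M_t$ lift an element of $T_t$. Then $x^Lv\in M_{t+L-1}$. Suppose that $x^{kL}v\in M_{t+kL-k}$, where $1\le k<6Q$. By (10), we can change $v$ by an element of $M_{t-k}$ so that the class of $x^{kL}v$ lies in $T_{t+kL-k}$. This does not change the class of $v$ in $G_t$, and now
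$$x^{(k+1)L}v\in M_{t+(k+1)L-(k+1)}.$$
On reaching $k=6Q$, we have $x^Yv\in M_{t+Y-6Q}\subseteq M_{i+Y-5Q}$. So $v\in Z_t$, and (11) follows.

*Isolating one period.* Let $u$ range over the multiples of $q$ in $[0,Q)$. Let $a$ range over $[i-Q,i-Q+q)\cup[i,i+q)$. Then $\xi^{[u]}\xi^{[a]}=\xi^{[a+u]}$ and $\ell_\nu(a+u)=\ell_\nu(a)$. So in (9) we may choose
$$g_{a+u,\nu}=\xi^{[u]}g_{a,\nu}.$$
For $|t-i|\le Q/2$, the elements $x^bg_{a+u,\nu}$ of degree $t$ with $b<\ell_\nu(a)$ form a basis of $T_t$. Write $T_t=T_t^0\oplus T_t^+$, according as $u=0$ or $u>0$.

In this range, only $a\in[i,i+q)$ contributes to $T^0_t$. Hence $T^0_t=0$ unless $i\le t<i+q+L$, and $\sum_t\dim T_t^0$ is the weight of $J$.

Put $\omega=\partial^{[Q-q]}$ and $W_t=\omega Z_t$. We claim that
$$\dim W_t/W_{t-1}=\dim T_t^0\qquad(|t-i|\le Q/2).\tag{12}$$
By (11), $\omega$ induces a surjection $T_t\to W_t/W_{t-1}$. Again by (11), each basis element of $T_t^+$ has a lift $\partial^{[u]}z\in Z_t$ with $u>0$ and $z\in Z_{t-u}$; here $t-u\ge i-Q$. Lucas' theorem gives $\omega\partial^{[u]}=0$, so the surjection kills $T_t^+$.

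On the other hand, $\xi^{[Q-q]}$ maps the basis of $T_t^0$ to distinct basis elements of $G_{t+Q-q}$. Since $W_{t-1}\subseteq M_{t+Q-q-1}$, the surjection is injective on $T_t^0$. This proves (12).

Because $q$ divides $Q-q$, the operator $\omega$ commutes with $A$. Hence $AW_t\subseteq W_{t+3q}$. By (12),
$$W_{i-1-3q}=W_{i-1},\qquad W_{i+q+L}=W_{i+4q+L}.$$
So $W_{i-1}$ and $W_{i+q+L}$ are modules over $A\cong\operatorname{Mat}_q(K)$. The dimension of $W_{i+q+L}/W_{i-1}$ is therefore divisible by $q$. By (12), this dimension is the weight of $J$. ∎

### 5.4. Conclusion

It suffices to consider $\alpha>0$. Suppose that, for every $\delta$ with $0<\delta<\alpha$, some module $M$ satisfies
$$\alpha-\delta<\underline\mu(M)\le\overline\mu(M)<\alpha+\delta.$$
We show that $\alpha\in\mathbb Z$.

Apply inequality (1) to such a module, with $e$ sufficiently large. The descended module $E_{00}M$ satisfies
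$$(\alpha-\delta)(j-1)\le d_e(j)\le(\alpha+\delta)(j+3)\qquad\text{for all }j\ge0 .$$
In particular, $U_e$ is spanned by $s=\lceil6\alpha\rceil$ elements, a number independent of $\delta$. Consider the bar system of this descended module.

The space $(\mathbb N\cup\{\infty\})^{\mathbb N\times\{1,\dots,s\}}$ is sequentially compact. So these bar systems converge pointwise along some sequence $\delta\to0$. The limit is a bar system satisfying
$$\alpha(j-1)\le h([0,j])\le\alpha(j+3)\qquad(j\ge0).$$
Thus $\big|h(I)-\alpha|I|\big|\le4\alpha$ for all finite intervals $I$. By Lemma 4, there are $q$ and $L$ for which the limit system has arbitrarily long $(q,L)$-regular intervals.

Fix such an interval $J$ with $|J|\ge\Phi(q,L)$, and let $N$ be its weight. Regularity and weight depend only on the finitely many values $\ell_\nu(a)$ with $a\le\max J$. Along the sequence, each of these values either stabilizes or tends to infinity. Hence $J$ is also regular, with weight $N$, in the bar system of an actual $D$-module. Lemma 5 gives $q\mid N$.

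Let $\rho$ be the number of bars containing $J$ in the limit system. Then
$$h(J)=(\rho+N/q)\,|J|+O(1),$$
where the constant depends only on $q$, $L$ and $s$. So $\alpha$ is within $O(1/|J|)$ of the integer $\rho+N/q$. Since $|J|$ can be arbitrarily large, $\alpha\in\mathbb Z$. ∎
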